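\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem*{Mainresults}{Main results}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
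\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\git}{/\!\!/}

\title{Monodromy of $I$-functions and bounds for Mukai models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a Calabi--Yau zero locus of a homogeneous vector bundle with nef weights on a geometric invariant theory quotient of a vector space. We prove that every monodromy transformation of its $I$-function is induced by a class in the Grothendieck group of $Y\times Y$. This is the $K$-theoretic form of the monodromy conjecture of Kontsevich and Hosono. As a consequence, a K3 surface of Picard number one and degree $2d$ arises in this way only if the Fricke modular curve of level $d$ has genus zero. A genus one curve over a function field arises only if its period is one of Mazur's numbers $1,\dots,10,12$.
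\end{abstract}

\maketitle

\section{Introduction}

In this paper, a Calabi--Yau zero locus is a smooth connected variety $Y$ with trivial canonical bundle which is cut out by a homogeneous vector bundle on a quotient $X=V\git G$, in the sense of Assumption \ref{ass}. Examples are the Calabi--Yau complete intersections of nef divisors in projective toric manifolds, and the Calabi--Yau zero loci of sums of Schur powers of $\mathcal S^*$ on Grassmannians. The latter include the elliptic normal quintic and Mukai's models of K3 surfaces of genus $8$, $9$, $10$, $12$ and $20$ \cite{Muk}.

The abelian/nonabelian correspondence attaches to $Y$ an explicit series, its $I$-function \cite{CFKS}, \cite{Web}. Inoue, Ito and Miura \cite{IIM} computed these series and their differential operators for $3$-folds of Picard number one in Grassmannians, and pointed to the expected link with Fourier--Mukai partners. The principle behind this link is a conjecture of Kontsevich (see \cite{Hor}), made explicit by Hosono \cite{Hos}. It predicts that the monodromy of $\hat I=\widehat\Gamma_Y^{-1}I$, where $\widehat\Gamma_Y$ is the Gamma class, is given by Fourier--Mukai transforms of $Y$.

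We prove this conjecture at the level of $K$-theory, for all loops, all dimensions and all connected reductive groups. We then use it to restrict the varieties which the vector bundle method can produce. Let $\iota:Y\to X$ be the inclusion. As in \cite{IIM}, the $I$-function is considered modulo the kernel of the push-forward $\iota_!$.

\begin{Mainresults}
Let $Y$ be a Calabi--Yau zero locus of dimension $n$.
\begin{enumerate}
\item Every monodromy transformation of $\hat I$ is induced by a class in $K(Y\times Y)$ which acts on $H^{n,0}(Y)$ by $\pm1$ $($Theorem $\ref{main})$.
\item If $n=3$ and $b_2(Y)=1$, then the monodromy group is contained in
\[
Sp(K^0_{\mathrm{top}}(Y)/\mathrm{torsion})\cong Sp(4,\Z)
\]
$($Corollary $\ref{three})$.
\item If $Y$ is a K3 surface of Picard number one and degree $2d$, then the monodromy is induced by autoequivalences of $D^b(Y)$, and
\[
d\in\{1,\dots,21,\ 23,\dots,27,\ 29,31,32,35,36,39,41,47,49,50,59,71\}.
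\]
The same list applies to abelian surfaces of Picard number one $($Theorem $\ref{two}$ and Corollary $\ref{ogg})$.
\item If $Y$ is a genus one curve, cut out by a section defined over a function field over $\C$, then its order in the Weil--Ch\^atelet group is at most $10$ or equal to $12$ $($Theorem $\ref{one})$.
\end{enumerate}
\end{Mainresults}

The primes in (3) are the fifteen primes dividing the order of the Monster. The numbers in (4) are the orders of rational torsion points on elliptic curves over $\Q$ \cite{Maz}. No bound on the group, the vector space or the rank of the bundle is assumed.

Statement (3) says, for instance, that there is no model of this type in genus $23$, $29$, $31$, $34$, $35$, $38$ or $39$. The known obstruction to such models is the Kodaira dimension of the moduli space. It concerns only locally complete families, and the results of \cite{GHS} begin at $d=40$. Statement (3) applies to a single surface.

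\vspace{2mm}
The closest earlier results are as follows. For toric complete intersections, Horja \cite{Hor} identified the monodromy along certain loops with Fourier--Mukai transforms, and Iritani \cite{Iri} related integral periods to the $K$-classes restricted from the ambient space. These classes form a proper sublattice of $K^0_{\mathrm{top}}(Y)$ already for the quintic, whereas the lists in (3) and (4) depend on the whole lattice. For quasi-symmetric representations, the categorical monodromy is constructed in \cite{HLS}, and it is compared with GKZ systems in \cite{SVdB}. For fourth order operators, integrality was observed numerically in \cite{vEvS}.

Genus zero modular groups have been seen in many examples of mirror families, notably for Fano $3$-folds \cite{Dor}, \cite{Gol}. The groups $\Gamma_1(N)$ for genus one curves of degree $N\le5$ are studied in \cite{Schi}, and the idea that mirror symmetry should bound $N$ is discussed in \cite{KSS}.

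Our proof passes through the total space of the dual bundle, as in the physical treatment of \cite{HHP}. It uses the Pochhammer cycles of Beukers and Matsubara-Heo \cite{Beu}, \cite{MH}, and the Hodge theory of GKZ systems due to Reichelt and Sevenheck \cite{Rei}, \cite{RS}. The main point is that the monodromy is given by a kernel on the fiber product of the total space over its affinization. Such a kernel descends from the maximal torus to $G$, and from the total space to $Y$, without any denominators.

We do not construct autoequivalences when $n\geq3$, and we do not claim that every number in (3) and (4) occurs. Models which mix $\mathcal S^*$ and $\mathcal Q$, such as Mukai's model of genus $13$, are covered only if they can be rewritten so as to satisfy Assumption \ref{ass}.

\vspace{2mm}
Section \ref{prel} fixes the setting. Section \ref{toric} treats toric Calabi--Yau varieties, and Section \ref{nonab} carries the result over to nonabelian quotients. In Section \ref{zero} we construct the kernel on $Y\times Y$. Section \ref{appl} contains the applications.

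\section{Preliminaries}\label{prel}

\subsection{$I$-functions}
Let $G$ be a connected complex reductive group with maximal torus $T$ and Weyl group $W$. Let $V$ and $E$ be representations of $G$, with $r=\dim E\ge1$. Fix an element $\theta$ of the character group $X^*(G)$.

\begin{Assumption}\label{ass}
\begin{enumerate}
\item[(i)] For both $G$ and $T$, the $\theta$-semistable points of $V$ are stable and have trivial stabilizer. The quotients $X=V\git G$ and $X_T=V\git T$ are projective. The $G$-unstable locus has codimension at least two.
\item[(ii)] The weights of $E$ define nef line bundles on $X_T$, and $\det E=\det V$.
\end{enumerate}
\end{Assumption}

Condition (i) is the assumption used in \cite{IIM}. Let $\cE$ and $\cE_T$ be the bundles on $X$ and $X_T$ induced by $E$. A \emph{Calabi--Yau zero locus} is a connected zero locus $Y$, of dimension $n\ge1$, of a transversal section $s$ of $\cE$.

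Cohomology has complex coefficients. We identify a character $\mu$ with the first Chern class of its line bundle $L_\mu$. The letters $v$, $\varepsilon$, $\alpha$ run over the weights of $V$, the weights of $E$ and the positive roots, with multiplicity. We put
\[
\omega=\prod\alpha,\qquad 2\rho=\sum\alpha,\qquad \ee(x)=\exp(2\pi\ii x).
\]

\begin{Fact}[\cite{ES}, \cite{Mar}]\label{martin}
Every $f\in H^*(X)$ has a $W$-invariant lift $\tilde f\in H^*(X_T)$. The map $f\mapsto\omega\tilde f$ is an isomorphism onto the anti-invariant part, and
\[
|W|\int_Xf=\int_{X_T}\tilde f\prod(-\alpha^2).
\]
The space $H^*(X)$ is spanned by algebraic classes.
\end{Fact}

\begin{Definition}[\cite{CFKS}, \cite{Web}]
For $t\in X^*(G)_\C$, the $I$-function at $z=1$ is the $H^*(X)$-valued series
\begin{multline*}
I(t)=\frac{e^t}{\omega}\sum_{d\in\NE(X_T)}(-1)^{\langle2\rho,d\rangle}e^{\langle t,d\rangle}\prod_\alpha(\alpha+\langle\alpha,d\rangle)\\
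\times\prod_\varepsilon\frac{\Gamma(1+\varepsilon+\langle\varepsilon,d\rangle)}{\Gamma(1+\varepsilon)}\prod_v\frac{\Gamma(1+v)}{\Gamma(1+v+\langle v,d\rangle)}.
\end{multline*}
We put $\hat I=\iota^*(\widehat\Gamma^{-1}I)$, where
\[
\widehat\Gamma=\frac{\prod_v\Gamma(1+v)}{\prod_\varepsilon\Gamma(1+\varepsilon)\prod_\alpha\Gamma(1+\alpha)\Gamma(1-\alpha)}
\]
restricts to the Gamma class of $Y$.
\end{Definition}

Our proofs use only this formula, and not its relation to Gromov--Witten invariants.

\subsection{Kernels and total spaces}
We write $K(-)$ for the Grothendieck group of coherent sheaves, and normalize the Chern character by $\Ch(L)=\ee(c_1(L))$. Push-forwards, duals $f\mapsto f^*$, Euler forms and kernels act on cohomology through the Riemann--Roch theorem, so as to be compatible with $\Ch$. For example,
\[
\iota_!\iota^*f=\kappa f,\qquad\text{where }\kappa=\prod_\varepsilon(1-\ee(-\varepsilon)).
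\]

Let $Z\to B$ be a proper morphism with $Z$ smooth. For a smooth variety $S$ and a closed subset $C\subset S\times B$, let $K_C(S\times Z)$ be the Grothendieck group of the preimage of $C$. A class in $K(Z\times_BZ)$ acts on these groups by convolution in the second factor. It also acts on the cohomology of $Z$ with supports over a closed subset of $B$, and on the cohomology of the complement, compatibly with the long exact sequence (see \cite[Sections 5.2, 5.11, 8.6]{CG}).

From now on $Z$ and $Z_T$ denote the total spaces of $\cE^\vee$ and $\cE_T^\vee$. Their canonical bundles are trivial. We identify their cohomology with that of $X$ and $X_T$, and put
\[
B=\Spec\C[V\oplus E^\vee]^G,\qquad B_T=\Spec\C[V\oplus E^\vee]^T.
\]

\begin{Lemma}\label{bir}
The maps $Z_T\to B_T$ and $Z\to B$ are projective and birational.
\end{Lemma}

\begin{proof}
The $T$-unstable locus of $V$ is the union of the coordinate subspaces defined by the primitive collections of $X_T$. The corresponding primitive relation $d$ is an effective curve class. Hence $\langle\theta,d\rangle>0$ and $\langle\varepsilon,d\rangle\ge0$, while $\langle v,d\rangle\le0$ for the weights of the subspace. So $-d$ destabilizes the product of the subspace with $E^\vee$. It follows that $(V\oplus E^\vee)^{\mathrm{ss}}=V^{\mathrm{ss}}\times E^\vee$ for $T$, and then for $G$ by the Hilbert--Mumford criterion.

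Thus $Z_T$ and $Z$ are quotients of $V\oplus E^\vee$, and both maps are projective with connected fibers. The structure sheaves of these quotients have no higher cohomology \cite{Tel}. A general fiber has trivial canonical bundle, so it is a point.
\end{proof}

\section{The toric case via Euler integrals}\label{toric}

\subsection{Short review of $\Gamma$-series}
Let $N$ be a lattice of rank $\nu$, generated by a set $A=\{b_1,\dots,b_m\}$ which lies on a hyperplane $h=1$. Let $\Sigma$ be a regular unimodular triangulation of the cone over $A$, with rays $b_i$. It defines a smooth toric variety $Z_\Sigma$ with torus $\TT=N\otimes\C^*$, projective over an affine toric variety $B_\Sigma$. The fixed points correspond to the maximal cones $\sigma$, and their number is $\vol(A)$. The morphism $Z_T\to B_T$ is of this form.

We regard $H^*_\TT(\mathrm{pt})$ as the ring of polynomials in $\lambda\in N_\C$, and $R=K_\TT(\mathrm{pt})$ as the ring spanned over $\Z$ by the functions $\ee(\mu(\lambda))$, $\mu\in N^*$. Let $u_i$ be the equivariant class of the $i$-th toric divisor. Then $u_i|_\sigma=0$ for $i\notin\sigma$, and $\lambda=\sum_i u_i|_\sigma\, b_i$.

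Let $\mathsf H$ be obtained from $H^*_\TT(Z_\Sigma)$ by extending scalars to germs of holomorphic functions at $\lambda=0$. The $R$-module $K_\TT(Z_\Sigma)$ is free, and $\Ch$ sends a basis of it to a basis of $\mathsf H$. Consider
\[
F(x)=\sum_{d\in\Z^m,\ \sum d_ib_i=0}\ \prod_{i=1}^m\frac{x_i^{u_i+d_i}}{\Gamma(1+u_i+d_i)},
\]
and let $F_\sigma$ be its restriction to the fixed point $\sigma$.

\begin{Fact}[\cite{GKZ1}, \cite{GKZ2}]\label{gkz}
The series $F_\sigma$ converge, locally uniformly in $\lambda$, when $-\log|x|$ lies in a suitable translate of the secondary cone of $\Sigma$. They solve the GKZ system $M_A(\lambda)$. This system has rank $\vol(A)$ for every $\lambda$. It is nonsingular outside a hypersurface $\Delta\subset(\C^*)^m$ which does not depend on $\lambda$ and does not meet the above domain.
\end{Fact}

Thus $F$ is an $\mathsf H$-valued holomorphic function of $\log x$. We take the base point deep in this domain. For a face $\tau$ of the cone $|\Sigma|$, let $Z_\tau\subset Z_\Sigma$ be the preimage of the corresponding affine open subset of $B_\Sigma$. Restriction to $Z_\tau$ is surjective in equivariant cohomology and $K$-theory.

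\begin{Lemma}\label{hol}
Continuation along a loop $\gamma$ in $(\C^*)^m\setminus\Delta$ sends $F$ to $M_\gamma F$ for a unique $M_\gamma\in GL(\mathsf H)$. The operator $M_\gamma$ preserves the kernel of restriction to each $Z_\tau$.
\end{Lemma}

\begin{proof}
Choose polynomials $p_k$ such that the classes $p_k(u)$ form a basis of $H^*(Z_\Sigma)$. Let $\Xi$ be the matrix with columns $p_k(x\partial_x)F$. Its terms with $d=0$ show that it is invertible for $x$ near the base point and $\lambda$ near $0$. By Fact \ref{gkz}, the $p_k(x\partial_x)$ are therefore a basis of the GKZ module over $\C(x,\lambda)$.

So the matrices $\Xi^{-1}\partial_{x_i}\Xi$ are rational in $(x,\lambda)$. They are regular at one point of $\{\lambda=0\}$, hence at its general point. After moving $\gamma$ off a hypersurface, we can continue $\Xi$ holomorphically in $\lambda$ near $0$. This gives $M_\gamma$.

On $Z_\tau$ we have $u_i=0$ for $b_i\notin\tau$, so only the terms with $d_i\ge0$ for these $i$ survive. Since $\tau$ is a face, the relation $\sum d_ib_i=0$ forces these $d_i$ to vanish. Hence $F|_{Z_\tau}$ is the series attached to $A\cap\tau$ and the induced triangulation. By the first part it has its own monodromy operator, and restriction intertwines $M_\gamma$ with that operator.
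\end{proof}

\subsection{Integrality}
Put $\Lambda_\sigma=\prod_{i\in\sigma}(1-\ee(-u_i|_\sigma))$. The equivariant Euler form of $Z_\Sigma$ is
\[
\chi_\TT(f,f')=\sum_\sigma f_\sigma^*f'_\sigma/\Lambda_\sigma,
\]
where $*$ replaces $\lambda$ by $-\lambda$.

\begin{Fact}[\cite{Beu}, {\cite[Proposition 7.3]{MH}}]\label{poch}
On $\{w\in(\C^*)^\nu\mid\sum w_i=1\}$ there is a compact twisted cycle $P$ for $\prod w_i^{-a_i}$, with coefficients in $\Z[\ee(\pm a_i)]$, such that
\[
\int_P\prod_iw_i^{-a_i-1}\,dw_1\cdots dw_{\nu-1}=\frac{(2\pi\ii)^\nu e^{\pi\ii a_0}}{\Gamma(-a_0)\prod_i\Gamma(1+a_i)},\qquad a_0=\sum_{i=1}^\nu a_i.
\]
Its self-intersection number is $\pm(1-\ee(a_0))\prod_{i=1}^\nu(1-\ee(-a_i))$, with a sign depending only on $\nu$.
\end{Fact}

\begin{Proposition}\label{int}
The operator $M_\gamma$ preserves $K_\TT(Z_\Sigma)$ and the form $\chi_\TT$.
\end{Proposition}

\begin{proof}
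Let $f_x=\sum x_iy^{b_i}$ on $\Hom(N,\C^*)$, and let
\[
Q_x=\{f_x=1\}\cong\{f_x\ne0\}/\C^*.
\]
The function $y^{-\lambda}$ defines a rank one local system of $R$-modules on $Q_x$. Over a Zariski open set of values of $x$, which we may assume contains $\gamma$, the groups $H_{\nu-1}(Q_x;R)$ form a local system with a flat $R$-valued sesquilinear intersection form. Their rank is $|\chi(Q_x)|=\vol(A)$, by generic vanishing \cite{GL} and the Newton polytope formula \cite{Kho}.

Step 1. For a maximal cone $\sigma$, the monomials $w_i=x_iy^{b_i}$ with $i\in\sigma$ are coordinates on the torus. On the cycle $P$ in these coordinates, the other monomials of $f_x$ are uniformly small at the base point. So $P$ defines a cycle $P_\sigma$ in $Q_x$.

Integrate $f_x^{h(\lambda)}y^{-\lambda}$ over $P_\sigma$ against the invariant volume form. Expand the first factor in the small monomials, and apply Fact \ref{poch} to each term. For $k\in\Z_{\ge0}$ we have
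\[
\frac{(-1)^k\,\Gamma(a_0+1)}{\Gamma(a_0+1-k)\,\Gamma(k-a_0)}=\frac1{\Gamma(-a_0)}.
\]
Hence, with a suitable orientation, the integral equals
\[
\frac{(2\pi\ii)^\nu e^{\pi\ii h(\lambda)}}{\Gamma(-h(\lambda))}\,F_\sigma .
\]
The factor in front does not depend on $\sigma$.

Step 2. On $P_\sigma$, the monomials indexed by $\sigma$ are bounded away from zero and the others are small. So the cycles $P_\sigma$ are pairwise disjoint. Their Gram matrix is $c_0\Lambda$, where $c_0=\pm(1-\ee(h(\lambda)))$ and $\Lambda=\mathrm{diag}(\Lambda_\sigma)$. In particular they form a basis over the fraction field of $R$.

Write the transport of $P_\sigma$ along $\gamma$ as $\sum_{\sigma'}\mathsf m_{\sigma\sigma'}P_{\sigma'}$. By Step 1, $\mathsf m$ is the matrix of $M_\gamma$ in fixed point coordinates. Flatness of the intersection form gives $\mathsf m\,\Lambda\,{}^t\mathsf m^*=\Lambda$, that is, ${}^t\mathsf m^*\Lambda^{-1}\mathsf m=\Lambda^{-1}$. So $M_\gamma$ preserves $\chi_\TT$. Intersecting with $P_{\sigma'}$ gives $c_0\Lambda_{\sigma'}\mathsf m_{\sigma\sigma'}\in R$.

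Step 3. By Step 2 and localization, each entry of $M_\gamma$ in a basis of $K_\TT(Z_\Sigma)$ is an element of $R$ divided by a product of factors $1-\ee(\mu(\lambda))$. Here each $\mu\in N^*$ is primitive, because $\Sigma$ is unimodular and $h(b_i)=1$. By Lemma \ref{hol} the entry is holomorphic at $0$. Its numerator therefore vanishes on the connected subtorus $\ee(\mu(\lambda))=1$, and is divisible by $1-\ee(\mu(\lambda))$ in $R$. Cancelling the factors one at a time, we see that the entry lies in $R$.
\end{proof}

\subsection{Construction of the kernel}

\begin{Proposition}\label{torker}
The operator $M_\gamma$ is convolution with a class in $K_\TT(Z_\Sigma\times_{B_\Sigma}Z_\Sigma)$.
\end{Proposition}

\begin{proof}
An equivariant $K$-class on a smooth toric variety is determined by its restrictions to the orbits \cite[Theorem 6.2]{VV}. In particular $\Ch$ is injective on each $K_\TT(Z_\tau)$. By Lemma \ref{hol} and Proposition \ref{int}, $M_\gamma$ induces an operator on each of these groups. So does any convolution operator.

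Order the faces by nondecreasing dimension. Suppose that $M'$ differs from $M_\gamma$ by a convolution operator and induces zero for all faces before $\tau$. We correct it so that it induces zero for $\tau$ as well.

Let $O\subset B_\Sigma$ be the orbit corresponding to $\tau$, and $\TT'$ its stabilizer. Then $Z_\tau=Z'\times O$ for a toric variety $Z'$ with torus $\TT'$, and $K_\TT(Z_\tau)=K_{\TT'}(Z')$. Let $C\subset Z'$ be the fiber over a point of $O$. The values of $M'$ on $K_{\TT'}(Z')$ vanish on every orbit outside $C$. Hence they vanish on $Z'\setminus C$, and come from $K_{\TT'}(C)$.

Take a general cocharacter in the interior of $\tau$. Its attracting cells pave $Z'$, and its repelling cells pave $C$. The closures of the cells give bases of $K_{\TT'}(Z')$ and $K_{\TT'}(C)$, in which the pairing $\chi(-\otimes-)$ is unitriangular. So there are dual bases $f_k\in K_{\TT'}(Z')$ and $f^k\in K_{\TT'}(C)$. Lift each $M'f_k$ to $K_{\TT'}(C)$. The class $\sum_k f^k\boxtimes M'f_k$ on $C\times C$ then induces $M'$ on $K_{\TT'}(Z')$.

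Regard this as a $\TT$-equivariant class on the part of the fiber product over $O$. Extend it over the closure of $O$, and subtract its convolution operator from $M'$. The earlier faces do not contain $\tau$, so they are unaffected. The last face is $|\Sigma|$ itself, and this completes the proof.
\end{proof}

\section{Monodromy via abelian/nonabelian correspondence}\label{nonab}

We apply Section \ref{toric} to $Z_T$, set $\lambda=0$ and forget the equivariant structure of the kernel. Let $D_1,\dots,D_m$ be the weights of $V\oplus E^\vee$. Then $F$ depends only on $t=\sum D_i\log x_i\in X^*(T)_\C$:
\[
F(t)=\sum_{d\in\NE(X_T)}\frac{e^{t+\langle t,d\rangle}}{\prod_v\Gamma(1+v+\langle v,d\rangle)\prod_\varepsilon\Gamma(1-\varepsilon-\langle\varepsilon,d\rangle)}.
\]
The derivative $\partial_\mu$ in the direction $\mu$ multiplies the $d$-th term by $\mu+\langle\mu,d\rangle$. Put
\[
t_0=2\pi\ii\rho-\pi\ii\sum\varepsilon,\qquad\varpi=\prod_\alpha(1-\ee(\alpha)).
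\]
The reflection formula $z/\Gamma(1-z)=\Gamma(1+z)\sin(\pi z)/\pi$, applied to $z=\varepsilon+\langle\varepsilon,d\rangle$ and to $z=\alpha$, gives
\begin{equation}\label{compare}
\Bigl(\prod_\alpha\partial_\alpha\prod_\varepsilon\partial_\varepsilon\,F\Bigr)(t+t_0)=\mathrm{const}\cdot\varpi\,\kappa\,\widehat\Gamma^{-1}I(t)\qquad(t\in X^*(G)_\C).
\end{equation}
Here the constant is nonzero, and $\kappa\widehat\Gamma^{-1}I=\iota_!\hat I$ is replaced by an invariant lift.

Choose a splitting of the map $\Z^m\to X^*(T)$ given by the $D_i$. Then $t\mapsto t+t_0$ defines a morphism $X^*(G)\otimes\C^*\to(\C^*)^m$. Let $\cM$ be the preimage of the complement of $\Delta$. It contains the points $t=-c\,\theta$ for $c\gg0$, where we take the base point. So $\cM$ is a \emph{rational variety}. By (\ref{compare}), $\iota_!\hat I$ continues along every path in $\cM$.

\begin{Proposition}\label{descent}
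For each loop $\gamma$ in $\cM$, the operator $M_\gamma$ induces an operator $g_\gamma$ on $H^*(X)$ with the following properties.
\begin{enumerate}
\item[(i)] Continuation along $\gamma$ sends $\iota_!\hat I$ to $g_\gamma\iota_!\hat I$.
\item[(ii)] The operator $g_\gamma$ is convolution with a class $\Phi_\gamma\in K(Z\times_BZ)$.
\item[(iii)] It preserves $\kappa H^*(X)$ and the form $(\kappa f,\kappa f')\mapsto\chi_Y(\iota^*f,\iota^*f')$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The open subset $(V^{\mathrm{ss}}(G)\times E^\vee)/T$ of $Z_T$ is an iterated affine bundle over the full flag bundle of $Z$. We choose the Borel subgroup so that the relative cotangent weights are the positive roots. Restriction, homotopy invariance and push-forward define a map $a:K(Z_T)\to K(Z)$. All the spaces involved lie over $B$, so we also obtain maps
\begin{equation}\label{onto}
a:K_C(S\times Z_T)\longrightarrow K_C(S\times Z)
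\end{equation}
for closed subsets $C\subset S\times B$. Each of the three steps is surjective over $\Z$, and hence so is (\ref{onto}).

(i) On cohomology, $a$ is given by the Weyl character formula $a(f)=\sum_{w\in W}w(f/\varpi)$. Put $\tilde w=\ee(\rho)\,w\,\ee(-\rho)$, and let $H^-\subset H^*(X_T)$ be the subspace on which each $\tilde w$ acts by $\sgn(w)$. The class $\varpi$ is the product of $\ee(\rho)\omega$ and an invariant unit. By Fact \ref{martin}, the map $f\mapsto\varpi\tilde f$ is an isomorphism $H^*(X)\to H^-$. Its inverse is $a/|W|$, and $a$ kills the other isotypic components.

We have $F(wt)=wF(t)$, and $F(t+2\pi\ii\mu)=\ee(\mu)F(t)$ for $\mu\in X^*(T)$. Hence
\[
F(wt+2\pi\ii(\rho-w\rho))=\tilde wF(t).
\]
The affine map on the left fixes $X^*(G)_\C+t_0$ pointwise and commutes with translation by $2\pi\ii X^*(G)$. So this identity persists under continuation along $\gamma$, and $M_\gamma$ commutes with each $\tilde w$. Thus $aM_\gamma=g_\gamma a$ for a unique $g_\gamma$. Applying $a$ to (\ref{compare}) proves (i).

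(ii) In (\ref{onto}), take $S=Z$ and let $C$ be the graph of $Z\to B$. Lift the class of the diagonal to $\xi\in K(Z\times_BZ_T)$. Apply the kernel of Proposition \ref{torker} to the second factor of $\xi$, and then apply $a$. Call the result $\Phi_\gamma$.

Since $Z$ is proper over $B$, the class $\xi$ defines a map $K(Z)\to K(Z_T)$. Operations on the first factor commute with those on the second. Hence $a\xi=\mathrm{id}$, and $\Phi_\gamma$ acts on cohomology as $aM_\gamma\xi=g_\gamma a\xi=g_\gamma$.

(iii) The bundle $\cE_T$ is globally generated, so the fiber of $Z_T$ over the fixed point of $B_T$ is the zero section. By the Koszul complex, the equivariant classes supported there are the multiples of the natural equivariant lift of $\kappa$. Proposition \ref{torker} shows that $M_\gamma$ preserves them. On such classes,
\[
\chi_\TT(\kappa f,\kappa f')=\chi_\TT(X_T,f^*f'\kappa)\in R.
\]
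We may therefore put $\lambda=0$ in Proposition \ref{int}. We find that $M_\gamma$ preserves $\kappa H^*(X_T)$ and the form $\chi(X_T,f^*f'\kappa)$ on it. Now restrict to $\kappa H^-\cong\kappa H^*(X)$. Fact \ref{martin} and the Riemann--Roch theorem give
\[
\chi(X_T,\varpi^*\varpi\,\tilde f^*\tilde f'\kappa)=|W|\,\chi(X,f^*f'\kappa)=|W|\,\chi_Y(\iota^*f,\iota^*f').\qedhere
\]
\end{proof}

We shall also need to know that the monodromy comes from Hodge theory.

\begin{Fact}[\cite{Del}]\label{deligne}
On a smooth quasi-projective variety, a local system underlying a polarizable complex variation of Hodge structure is semisimple. Each irreducible summand underlies such a variation, which is unique up to a shift of the bigrading.
\end{Fact}

\begin{Fact}[\cite{SW}, \cite{Rei}; see also \cite{RS}]\label{reichelt}
Let $A$ be as in Section $\ref{toric}$, so that its semigroup is normal. Let $e_A:\Hom(N,\C^*)\to\C^m$ be the embedding defined by $A$. Then $M_A(0)$ underlies a mixed Hodge module, and it is the Fourier transform of $e_{A+}\cO$. For an interior lattice point $b$ of $|\Sigma|$, the module $M_A(-b)$ is the Fourier transform of the proper direct image $e_{A\dagger}\cO$.
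\end{Fact}

\begin{Lemma}\label{hodge}
The local system on $\cM$ with fiber $\kappa H^*(X)$ is a direct sum of irreducible polarizable complex variations of Hodge structure.
\end{Lemma}

\begin{proof}
Let $b$ be the sum of the $b_i$ belonging to $E^\vee$, and $\partial^b$ the product of the corresponding $\partial_{x_i}$. These $b_i$ span the cone of the zero section. The zero section is compact, so $b$ is an interior point. The submodule of $M_A(0)$ generated by $\partial^b$ is the image of a nonzero map $M_A(-b)\to M_A(0)$. By Fact \ref{reichelt}, it is the Fourier transform of the intermediate extension of $\cO$, and so it is simple.

The components of $F$ span the solutions of $M_A(0)$, by the proof of Lemma \ref{hol}. So the solutions of this submodule are the components of $\partial^bF$. Up to a monomial this function is $\prod_\varepsilon\partial_\varepsilon F$, whose values span $\kappa H^*(X_T)$ by the reflection formula. Hence the local system $\kappa H^*(X_T)$ on $(\C^*)^m\setminus\Delta$ is irreducible, and is, up to duality, a constituent of a graded polarizable variation of mixed Hodge structure. By Fact \ref{deligne} it underlies a polarizable complex variation. Its pull-back to $\cM$ has $\kappa H^*(X)$ as a summand, and we apply Fact \ref{deligne} again.
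\end{proof}

\section{The kernel on the zero locus}\label{zero}

The section $s$ defines a function $\varphi$ on $Z$ which is linear on the fibers. Like every regular function on $Z$, it comes from $B$. Its zero divisor $Z_0$ contains $Z_Y=Z|_Y$. Pull-back to $Z_Y$ and inclusion define
\[
j:K(Y\times Y)\longrightarrow K(Y\times Z_0),
\]
and similarly $j:H^*(Y)\to H^*_{Z_0}(Z)$. When the supports are forgotten, $j$ becomes $\iota_!$.

\begin{Lemma}\label{theta}
There are classes $\Theta_\gamma\in K(Y\times Y)$ and $\eta\in K(Y\times X)$ such that
\begin{equation}\label{key}
\Phi_\gamma\bigl(j[\cO_{\mathrm{diag}}]\bigr)=j(\Theta_\gamma)+[\cO_{Y\times Z_0}]\cdot\eta\quad\text{in }K(Y\times Z_0).
\end{equation}
If $s$ is defined over an extension field of $\C$, the same holds over that field.
\end{Lemma}

\begin{proof}
The kernel $\Phi_\gamma$ acts on $K(Y\times Z_0)$, because $Z_0$ is the preimage of a closed subset of $B$. The complement $Z_0\setminus Z_Y$ is a vector bundle over $X\setminus Y$, and $K(Y\times X)\to K(Y\times(X\setminus Y))$ is surjective. By homotopy invariance and the localization sequence, every class in $K(Y\times Z_0)$ has the form of the right hand side.
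\end{proof}

\begin{Theorem}\label{main}
Let $\gamma$ be a loop in $\cM$, and let $\Theta_\gamma\in K(Y\times Y)$ be any class satisfying $(\ref{key})$.
\begin{enumerate}
\item[(i)] We have $g_\gamma\iota_!=\iota_!\Theta_\gamma$ on $H^*(Y)$. In particular, continuation along $\gamma$ sends $\iota_!\hat I$ to $\iota_!\Theta_\gamma(\hat I)$.
\item[(ii)] The class $\Theta_\gamma$ acts on $H^{n,0}(Y)$ by a sign $c_\gamma=\pm1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Push (\ref{key}) forward to $K(Y\times Z)$. The last term vanishes, since $Z_0$ is a principal divisor.

(ii) Step 1. By Lemma \ref{bir}, $Z\to B$ is an isomorphism outside a proper closed subset of $B$. Let $Z^{\mathrm{ex}}\subset Z$ be the preimage of the smallest such subset. It is stable under scaling of the fibers of $Z\to X$. The fiber product $Z\times_BZ$ is the union of the diagonal and $Z^{\mathrm{ex}}\times_BZ^{\mathrm{ex}}$. Accordingly we write
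\[
\Phi_\gamma=\mathrm{diag}_*\zeta+\Phi',\qquad\zeta\in K(Z)=K(X),\quad\Phi'\in K(Z^{\mathrm{ex}}\times_BZ^{\mathrm{ex}}).
\]
Let $c_\gamma\in\Z$ be the rank of $\zeta$. Then $g_\gamma$ multiplies ranks by $c_\gamma$. The same holds for $\gamma^{-1}$, so $c_\gamma=\pm1$.

Step 2. Let $\Omega$ be a generator of $H^{n,0}(Y)$. Put $U_1=\{\varphi=1\}$ and $U=Z\setminus Z_0\cong U_1\times\C^*$. Let $\beta_1$ be the quotient of the holomorphic volume form of $Z$ by $d\varphi$. It is a holomorphic form of top degree $n+2r-1$ on $U_1$.

The variety $U_1$ is an affine bundle over $X\setminus Y$, and a Hermitian metric on $\cE$ gives the smooth section $\bar s/|s|^2$. The pull-back of $\beta_1$ along this section is the Bochner--Martinelli form of $s$. So the residue map
\[
H^{n+2r-1}(U_1)=H^{n+2r-1}(X\setminus Y)\longrightarrow H^n(Y)
\]
sends $[\beta_1]$ to a nonzero multiple of $\Omega$.

Let $\beta$ be the pull-back of $\beta_1$ to $U$, and $\partial:H^*(U)\to H^{*+1}_{Z_0}(Z)$ the boundary map. Algebraic classes of positive degree annihilate $\Omega$, so $j(\Omega)$ has no Todd correction. By naturality of $\partial$ for the inclusion $U\subset Z\setminus Z_Y$, the class $\partial[\beta]$ is $j(\Omega)$ times a nonzero constant. Moreover $\partial[\beta]\neq0$. Otherwise $[\beta_1]$ would come from $H^*(X)$ and would have no residue.

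Step 3. The class $\Phi'$ is a combination of push-forwards of structure sheaves of resolutions of subvarieties of $Z^{\mathrm{ex}}\times_BZ^{\mathrm{ex}}$. Its action on $H^*(U)$ thus factors through pull-backs to smooth varieties mapping to $Z^{\mathrm{ex}}\cap U$. The image of $Z^{\mathrm{ex}}\cap U$ in $U_1$ is a proper closed subset. Since $\beta_1$ is holomorphic of top degree, these pull-backs of $\beta$ vanish. Hence $\Phi'(j\Omega)=0$. Also $\Ch(\zeta)\cdot j\Omega=c_\gamma\,j\Omega$. Therefore
\[
\Phi_\gamma(j\Omega)=c_\gamma\,j\Omega.
\]

Step 4. Apply both sides of (\ref{key}) to $\Omega$. Algebraic kernels preserve the difference $p-q$ of Hodge types. So $\eta(\Omega)=0$ by Fact \ref{martin}, and $\Theta_\gamma(\Omega)$ is a multiple of $\Omega$. We obtain $j(\Theta_\gamma\Omega)=c_\gamma\,j\Omega$. As $j\Omega\ne0$, this proves (ii).
\end{proof}

\section{Applications in dimensions three, two and one}\label{appl}

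Let $n\le3$, and let $\cN(Y)$ be the image of $K(Y)$ in $H^*(Y)$. The Euler form is nondegenerate on it. In each case below $\cN(Y)_\C=\iota^*H^*(X)$, and so $\iota_!$ identifies $\cN(Y)_\C$ with $\kappa H^*(X)$.

By Theorem \ref{main}, the monodromy of $\hat I$ along $\gamma$ is then the restriction of $\Theta_\gamma$ to $\cN(Y)_\C$. By Proposition \ref{descent} it is an isometry. The monodromy group contains the tensor product with $L_\mu$ for each $\mu\in X^*(G)$, which comes from the path from $t$ to $t+2\pi\ii\mu$.

\subsection{Calabi--Yau $3$-folds}

\begin{Corollary}\label{three}
If $n=3$ and $b_2(Y)=1$, the monodromy group of $\hat I$ is contained in $Sp(K^0_{\mathrm{top}}(Y)/\mathrm{torsion})\cong Sp(4,\Z)$.
\end{Corollary}

\begin{proof}
Here $\cN(Y)_\C=H^{\mathrm{even}}(Y)$. The classes $\Theta_\gamma$ and $\Theta_{\gamma^{-1}}$ act on topological $K$-theory, where the Euler form is alternating and unimodular.
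\end{proof}

\begin{Example}
The corollary applies to all the $I$-functions which are obtained in \cite{IIM} from the abelian/nonabelian correspondence. These include No.~18, on the determinantal nets of conics, whose conjectural $I$-function was confirmed in \cite{Web}. We have $\widehat\Gamma_Y^{-1}=1+\zeta(2)c_2+\zeta(3)c_3$. So for No.~18 and No.~28, the functions with integral monodromy are
\[
\Bigl(1+\tfrac43\zeta(2)H^2-\zeta(3)H^3\Bigr)I\quad\text{and}\quad\Bigl(1+\tfrac{26}{23}\zeta(2)H^2-\tfrac{16}{23}\zeta(3)H^3\Bigr)I .
\]
\end{Example}

\subsection{K3 and abelian surfaces}
Let $n=2$, and let $l$ be the Picard number of $Y$. With the Mukai pairing $-\chi$, the lattice $\cN(Y)$ is the sum of $\NS(Y)$ and a hyperbolic plane. It has signature $(2,l)$. Let $\mathcal D$ be a component of its period domain. Let $\widetilde O^+$ be the group of isometries which preserve $\mathcal D$ and act trivially on the discriminant group. The quotient $\mathcal K(Y)=\widetilde O^+\backslash\mathcal D$ is the K\"ahler moduli space of $Y$.

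\begin{Theorem}\label{two}
Suppose that the characters of $G$ span $\NS(Y)_\Q$. Then $\mathcal K(Y)$ is unirational. If $Y$ is a K3 surface, the action of each $\Theta_\gamma$ on cohomology is induced by an autoequivalence of $D^b(Y)$.
\end{Theorem}

\begin{proof}
Step 1. The class $\Theta_\gamma$ acts on the unimodular lattice $K^0_{\mathrm{top}}(Y)$. The sublattice $\cN(Y)$ is primitive, and its orthogonal complement is the transcendental lattice $\mathcal T$. The space $\mathcal T_\Q$ is the smallest rational subspace whose complexification contains $\Omega$. By Theorem \ref{main}, $\Theta_\gamma$ therefore acts on $\mathcal T$ by $c_\gamma$. Thus $\Theta_\gamma$ is a Hodge isometry of $K^0_{\mathrm{top}}(Y)$. It acts on $\cN(Y)^\vee/\cN(Y)\cong\mathcal T^\vee/\mathcal T$ by $c_\gamma=\pm1$.

Step 2. The space $\cN(Y)_\C$ is a cyclic module over the local algebra generated by the $L_\mu$. So it is indecomposable under the monodromy. By Lemma \ref{hodge}, it is irreducible and underlies a polarizable variation of Hodge structure on $\cM$. By the uniqueness in Fact \ref{deligne}, this variation is real and is polarized by $\pm\chi$.

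Choose a basis $\mu_1,\dots,\mu_k$ of $X^*(G)_\Q$ consisting of characters which are ample on $X_T$ and on $X$. The formula $t=\sum\mu_i\log z_i$ maps a small punctured polydisc to $\cM$. The logarithms of the local monodromies act on Mukai vectors as cup products with the $\mu_i$. So the graded pieces of the limit mixed Hodge structure are $H^0(Y)$, $\NS(Y)_\C$ and $H^4(Y)$. The first has rank one, and it generates the others under operators of type $(-1,-1)$. Hence the Hodge numbers are $(1,l,1)$.

By the nilpotent orbit theorem \cite{Schm}, the period map is given in the tube coordinate $\NS(Y)_\C$ by
\[
\pm\frac1{2\pi\ii}\sum_i\mu_i|_Y\log z_i+(\text{a function holomorphic at }z=0).
\]
So it takes values in a component of the period domain, which we take as $\mathcal D$, and it is a submersion at some point. In particular the monodromy preserves $\mathcal D$.

Step 3. By Steps 1 and 2, the monodromy group lies in $\pm\widetilde O^+$. Since $-1$ acts trivially on $\mathcal D$, we obtain a period map $\cM\to\mathcal K(Y)$. It is algebraic by \cite{Bor}, and dominant by Step 2. As $\cM$ is rational, $\mathcal K(Y)$ is unirational.

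Finally, $\Theta_\gamma$ preserves the orientation of the positive planes both in $\cN(Y)$ and in $\mathcal T$. For a K3 surface, every orientation preserving Hodge isometry is induced by an autoequivalence \cite[Corollary 10.13]{Huy}.
\end{proof}

\begin{Corollary}\label{ogg}
Let $Y$ be a Calabi--Yau zero locus of dimension two, with $\NS(Y)=\Z H$ and $H^2=2d$. Then the Fricke modular curve $X_0(d)/w_d$ has genus zero. Equivalently, $d$ is one of the $38$ numbers listed in the introduction.
\end{Corollary}

\begin{proof}
The character $\theta$ spans $\NS(Y)_\Q$. The space $\mathcal K(Y)$ is the Fricke curve without its cusps \cite[Theorem 7.1]{Dol}, and a unirational curve is rational. For the list, see Appendix \ref{list}.
\end{proof}

\subsection{Curves of genus one}

\begin{Theorem}\label{one}
Let $(G,V,E)$ satisfy Assumption $\ref{ass}$, and let $\Bbbk$ be a finitely generated extension of $\C$. Let $Y$ be the zero locus of a transversal section $s\in H^0(X,\cE)\otimes\Bbbk$. Suppose that $Y$ is a geometrically connected curve, with Jacobian $J$. Then the order $p$ of $[Y]$ in $H^1(\Bbbk,J)$ belongs to $\{1,\dots,10,12\}$.
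\end{Theorem}

\begin{proof}
Step 1. By Lemma \ref{theta}, we may choose $\Theta_\gamma$ over $\Bbbk$. Spread out $Y$ and the identity (\ref{key}) over a variety with function field $\Bbbk$, and apply Theorem \ref{main} to a general complex fiber. We see that $\Theta_\gamma$ acts on $H^1$ by $c_\gamma$. We also see that it acts on column vectors (rank, degree) by the monodromy matrix
\[
\begin{pmatrix}m_{11}&m_{12}\\m_{21}&m_{22}\end{pmatrix}\in SL(2,\Z).
\]

Recall that $[\Pic^k_Y]=k[Y]$ in $H^1(\Bbbk,J)$. The determinant of $\Theta_\gamma(\cO_Y)$ is a line bundle of degree $m_{21}$ defined over $\Bbbk$. Hence $p$ divides $m_{21}$.

The line bundle $\det\Theta_\gamma$ on $Y\times Y$ defines a $\Bbbk$-morphism $Y\to\Pic^{m_{22}}_Y$. The induced endomorphism of $J$ is determined by the $H^1\otimes H^1$ component of $c_1(\Theta_\gamma)$. This component also gives the action of $\Theta_\gamma$ on $H^1$, so the endomorphism is multiplication by $c_\gamma$. Hence $m_{22}[Y]=c_\gamma[Y]$, and $m_{22}\equiv\pm1$ modulo $p$. So the monodromy group lies in $\pm\Gamma_1(p)$.

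Step 2. The monodromy group contains the nontrivial unipotent element given by $L_\theta$. By Lemma \ref{hodge}, the local system is irreducible and underlies a polarizable variation. It is not unitary, so its Hodge numbers are $(1,1)$, and its period map to the upper half plane is not constant. By Step 1 and \cite{Bor}, we obtain a nonconstant morphism $\cM\to X_1(p)$. Since $\cM$ is rational, $X_1(p)$ has genus zero.
\end{proof}

\appendix
\section{List of genus zero levels}\label{list}

The curve $X_1(p)$ has genus zero exactly for $p=1,\dots,10,12$. The curve $X_0(d)/w_d$ has genus zero exactly for the following values of $d$ (see \cite{Ogg}). The corresponding K3 surfaces have genus $d+1$.

\begin{center}
\begin{tabular}{|l|l|}
\hline
genus of $X_0(d)$ & $d$\\ \hline\hline
$0$ & $1,\dots,10,12,13,16,18,25$\\
$1$ & $11,14,15,17,19,20,21,24,27,32,36,49$\\
$\ge2$ & $23,26,29,31,35,39,41,47,50,59,71$\\ \hline
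\end{tabular}
\end{center}

\end{document}
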